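\documentclass[aps,prd,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\vp}{\langle\phi^2\rangle}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ser}{\mathcal{S}}

\begin{document}
\title{Exact vacuum polarization and stress-energy tensor in Lifshitz black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The vacuum polarization of a scalar field around asymptotically Lifshitz black holes has so far been obtained from numerical mode sums. We compute it exactly, at every radius, for the four-dimensional black holes with dynamical exponent $z=2$ and metric function $1-r_h^2/r^2$. The horizon may be spherical, planar or hyperbolic, and the mass and curvature coupling are arbitrary within the stable range. The result is a closed expression in Hurwitz zeta and digamma functions, plus an explicit and absolutely convergent series that is bounded by a constant times $r_h^4/r^4$. For a planar horizon and conformal coupling the vacuum polarization is constant throughout the exterior, for any mass, and we obtain the full renormalized stress-energy tensor in closed form. The same calculation gives the horizon value for every $z$. For general metric functions and any $z$ we show that the vacuum polarization tends at infinity to a limit that does not depend on the black hole, and we give this limit in closed form for $z=2$.
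\end{abstract}
\maketitle

\section{Introduction}

Lifshitz spacetimes were proposed as gravity duals of critical points at which time and space scale differently, with a dynamical exponent $z$ \cite{KLM}. A finite temperature corresponds to a black hole in the bulk. In four dimensions, and in units of the curvature scale, its Euclidean metric is
\begin{equation}\label{metric}
ds^2=r^{2z}f(r)\,d\tau^2+\frac{u(r)}{r^2}\,dr^2+r^2d\Sigma_k^2 ,
\end{equation}
where $f,u\to1$ at infinity, and $d\Sigma_k^2$ is the unit sphere, the plane or the unit hyperbolic plane for $k=1,0,-1$. Among the simplest exact solutions are those with $z=2$ and
\begin{equation}\label{family}
f=\frac1u=1-\frac{r_h^2}{r^2}.
\end{equation}
The planar one is due to Balasubramanian and McGreevy \cite{BM}, and the hyperbolic one with $r_h^2=1/2$ to Mann \cite{Mann}. Scalar modes on these backgrounds are hypergeometric \cite{BM,Giacomini}, and two-point functions on Mann's solution have been constructed as mode integrals \cite{CDS}.

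Knowing the modes does not by itself give the vacuum polarization $\vp$, since the sum over them diverges. The divergences were determined by Christensen \cite{Christensen}, and were first removed from black hole mode sums in Refs.~\cite{Candelas,CH,Anderson}. Flachi and Tanaka treated anti-de Sitter (AdS) black holes \cite{FT}. Quinta, Flachi and Lemos \cite{QFL} extended that WKB method to the metrics (\ref{metric}) with $k=1$ and evaluated some examples numerically. They had an analytic value to compare with only at infinity and for $z=1$. Later work has made the numerical approach more efficient \cite{LO,TB,BT,MTW,Flachi26}, and the logarithmic one-loop terms of Lifshitz black branes have been computed from local heat kernel coefficients \cite{XC}. Exact results away from the horizon remain rare in four dimensions. The closest to ours is that of Cveti\v{c} and Satz \cite{CS}. They found $\vp$ at all radii for a massless, minimally coupled field on black holes with subtracted geometry, by integrating a five-dimensional propagator along one direction, and left the stress-energy tensor open. We know of no exact evaluation of either quantity on the black holes (\ref{metric}) with $z\neq1$.

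In this work we give one. For the family (\ref{family}) with $z=2$ we obtain $\vp$ at all radii and for all three horizon geometries, Eq.~(\ref{main}). The same formula holds on the horizon for every $z$. For $k=0$ and conformal coupling we also find the stress-energy tensor, Eqs.~(\ref{P})--(\ref{Pi}). For general $f$, $u$ and $z$, which covers the examples of Ref.~\cite{QFL}, we determine the limit of $\vp$ at infinity, Eqs.~(\ref{limit}) and (\ref{limit2}).

Two of our tools are borrowed. The factorization of the heat kernel after a conformal rescaling is familiar from dimensional reduction \cite{FSZ}. The removal of a term $\partial_\theta^2$ from a Laplacian by an imaginary shift of $\theta$ was used by Baudoin and Bonnefont for the subelliptic heat kernel on $SU(2)$ \cite{BB}. We will see that such a shift relates the $z=2$ black hole to hyperbolic space, and that the mode sum can then be done.

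\section{Green's function in a Lifshitz black hole}

The Euclidean Green's function $G(X,X')$ of the Hartle--Hawking state is the inverse of
\begin{equation}
\D=-\Box+m^2+\xi R
\end{equation}
on the smooth Euclidean section. We take $m>0$ and $z\geq1$, and define
\begin{equation}
\nu^2=\frac{(z+2)^2}{4}+m^2+\xi R_\infty,\qquad R_\infty=-2(z^2+2z+3),\qquad q=\frac{1+\nu}{2}.
\end{equation}
We assume $\nu>0$ and, as in Ref.~\cite{QFL}, select the fast falloff $r^{-(z+2)/2-\nu}$.

Let the metric functions be those of Eq.~(\ref{family}), for the moment with any $z$. Put $r=r_h\cosh\rho$ and $\theta=r_h^z\tau$, and abbreviate
\begin{equation}
C=\cosh\rho,\qquad S=\sinh\rho,\qquad x=\frac{1}{C^2}=\frac{r_h^2}{r^2}.
\end{equation}
Then
\begin{equation}\label{metric2}
ds^2=d\rho^2+S^2C^{2z-2}d\theta^2+C^2h,\qquad h=r_h^2\,d\Sigma_k^2 .
\end{equation}
The angle $\theta$ has period $2\pi$, so the temperature is $r_h^z/2\pi$. The horizon metric $h$ has scalar curvature $R_h=2k/r_h^2$. The Ricci scalar of (\ref{metric2}) and its Ricci curvature along a unit vector tangent to $\Sigma_k$ are
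\begin{equation}\label{curv}
R=R_\infty+R_1x,\qquad R_1=2(z^2-z+1)+R_h,\qquad R_\parallel=-(z+2)+\left(z+\frac{R_h}{2}\right)x .
\end{equation}
Two constants will appear throughout:
\begin{equation}
\mu^2=\xi R_1-\frac{z^2}{4},\qquad \eta=\mu^2-\frac{R_h}{6}.
\end{equation}
They may have either sign. For $z=2$ one has $\eta=(\xi-1/6)(6+R_h)$.

Using $C^{z/2}\Box\, C^{-z/2}=-z-z^2(1-x)/4$ for the zeroth-order term, one finds the operator identity
\begin{equation}\label{conj}
C^{2+z/2}\,\D\,C^{-z/2}=L+\frac{C^2-C^{4-2z}}{S^2}\,\partial_\theta^2-\nabla_h^2+\mu^2 ,
\end{equation}
where
\begin{equation}
L=C^2\left[-\partial_\rho^2-\left(\frac CS+\frac SC\right)\partial_\rho-\frac{\partial_\theta^2}{S^2}+\nu^2-1\right]
=-4x\,\partial_x(1-x)\partial_x-\frac{\partial_\theta^2}{1-x}+\frac{\nu^2-1}{x}.
\end{equation}
The operator $L$ is symmetric for the measure $(S/C)\,d\rho\,d\theta=dx\,d\theta/2x$, and its eigenvalue equation is Jacobi's equation. The eigenfunctions that are regular at the horizon and have the chosen falloff form the orthonormal basis
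\begin{equation}\label{modes}
e_{nj}=\sqrt{\frac{Nc_{nj}}{\pi}}\;e^{in\theta}x^{q}(1-x)^{|n|/2}P_j^{(|n|,\nu)}(2x-1),\qquad
c_{nj}=\frac{j!\,\Gamma(j+|n|+\nu+1)}{(j+|n|)!\,\Gamma(j+\nu+1)},
\end{equation}
with $n\in\mathbb Z$ and $j=0,1,\dots$. The eigenvalues are $N^2$, where $N=1+\nu+|n|+2j$.

For $z=2$ the coefficient of $\partial_\theta^2$ in (\ref{conj}) equals one. The right-hand side is then the sum of $-\nabla_h^2+\mu^2$ and the commuting operator $L+\partial_\theta^2$, whose eigenvalues are
\begin{equation}
E_{nj}=N^2-n^2\geq(1+\nu)^2 .
\end{equation}
Let $K_\Sigma(t,s)$ be the heat kernel of $-\nabla_h^2+\mu^2$ between points at $h$-distance $s$. It follows that
\begin{equation}\label{Gprod}
G(X,X')=\frac{1}{CC'}\int_0^\infty dt\,K_\Sigma(t,s)\sum_{n,j}e_{nj}(\rho,\theta)\,e^*_{nj}(\rho',\theta')\,e^{-E_{nj}t}.
\end{equation}
If both points lie on the horizon, only $n=0$ contributes and the second term of (\ref{conj}) drops out. Thus \emph{Eq.~(\ref{Gprod}) holds on the horizon for every $z$}.

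The integral converges at large $t$ when
\begin{equation}\label{stable}
(1+\nu)^2+\mu^2+\lambda_0>0 ,
\end{equation}
where $\lambda_0$ is the bottom of the spectrum of $-\nabla_h^2$, equal to $0$ for $k=0,1$ and to $1/(4r_h^2)$ for $k=-1$. This is the stability condition, and we assume it from now on. It always holds for $z=2$, $k=0$. Since it remains true when $\nu$ is lowered slightly, it implies that $\D$ is bounded below by a positive constant.

To sum over the modes, consider hyperbolic space $H^3$ with metric $d\rho^2+S^2d\theta^2+C^2d\chi^2$. On it, $-\Box+\nu^2-1=C^{-2}(L-\partial_\chi^2)$. Equating the mode expansion of the Green's function of this operator with its known closed form gives, for $\chi>0$,
\begin{equation}\label{H3}
\sum_{n,j}e_{nj}(\rho,\theta)\,e^*_{nj}(\rho',\theta')\,\frac{e^{-N\chi-ny}}{2N}=G_3(Z)\equiv\frac{e^{-\nu\sigma}}{4\pi\sinh\sigma},
\end{equation}
where
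\begin{equation}\label{Z}
Z=\cosh\sigma=CC'\cosh\chi-SS'\cos(\theta-\theta'+iy).
\end{equation}
This is obtained first for $y=0$. For $|y|<\chi$ we have $\mathrm{Re}\,Z\geq\cosh\chi>1$, so the right-hand side is analytic in that strip and its Fourier series in $\theta$ continues to converge there. The double sum converges absolutely: its terms are positive when $(\rho,\theta)=(\rho',\theta')$, and the Cauchy--Schwarz inequality covers the other cases.

Now let $G_0$ denote (\ref{Gprod}) with $K_\Sigma$ replaced by the massless flat kernel $e^{-s^2/4t}/4\pi t$. The $t$ integral of each mode gives $K_0(s\sqrt{E_{nj}})/2\pi$. From $2K_0(s\sqrt{N^2-n^2})=\int dv\,e^{-s(N\cosh v+n\sinh v)}$ and $y=s\sinh v$ we have
\begin{equation}
K_0\big(s\sqrt{E_{nj}}\big)=\frac12\int_{-\infty}^\infty\frac{dy}{\chi}\,e^{-N\chi-ny},\qquad \chi=\sqrt{y^2+s^2}.
\end{equation}
The sum over modes is now the $\chi$ derivative of (\ref{H3}), and exchanging it with the integral is justified by the same positivity argument. Therefore
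\begin{equation}\label{G0}
G_0(X,X')=\int_{-\infty}^\infty dy\,\frac{\sinh\chi}{\chi}\,\G(Z),\qquad
\G=-\frac{1}{2\pi}\frac{dG_3}{dZ}=\frac{e^{-\nu\sigma}(\cosh\sigma+\nu\sinh\sigma)}{8\pi^2\sinh^3\sigma}.
\end{equation}
The function $\G$ is the scalar propagator on $H^5$. For $z=2$, $k=0$ and $\xi=1/6$ we have $\mu=0$, and (\ref{G0}) is the complete Hartle--Hawking Green's function. In the other cases it supplies the singular part of $G$, as we show next.

\section{Regularization of the coincidence limit}

In this section either $z=2$ and $x$ is arbitrary, or $x=1$ and $z$ is arbitrary. We split the points along $\Sigma_k$ and set $\varepsilon=Cs$. Then
\begin{equation}
G=x\int_0^\infty dt\,K(t)K_\Sigma(t,s),\qquad K(t)=\sum_{n,j}|e_{nj}|^2e^{-E_{nj}t},\qquad Z=\cosh y+C^2(\cosh\chi-\cosh y).
\end{equation}
At $s=0$ the argument $Z$ is independent of the radius. This is the reason why closed forms exist.

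We separate from $K_\Sigma$ the leading terms of its short-time expansion,
\begin{equation}
K_\Sigma(t,s)=\frac{e^{-s^2/4t}}{4\pi t}\left(1+\frac{R_hs^2}{24}-\eta t\right)+\delta K(t,s).
\end{equation}
For small $t$ and $s$ the remainder is $e^{-s^2/4t}\,O(s^4/t+s^2+t)$, which is $O(t)$ uniformly in $s$. Accordingly,
\begin{equation}\label{split}
G=\left(1+\frac{R_hs^2}{24}\right)G_0-\eta\,G_1+x\int_0^\infty dt\,K(t)\,\delta K(t,s),\qquad
G_1=\frac{x}{4\pi}\int_0^\infty dt\,K(t)\,e^{-s^2/4t}.
\end{equation}
Since $\partial_sG_1=-sG_0/2$, and $s\,ds=\chi\,d\chi$ at fixed $y$, Eq.~(\ref{G0}) gives
\begin{equation}\label{G1}
G_1=\frac{x}{4\pi}\int_{-\infty}^\infty dy\,G_3(Z).
\end{equation}
We take the three terms of (\ref{split}) in turn.

For $G_0$, put $Q=y^2+\varepsilon^2$ and $w=2(Z-1)$. At small $Q$,
\begin{align}
w&=Q+\frac{Q^2+(x-1)\varepsilon^4}{12}+O(Q^3),\qquad
\frac{\sinh\chi}{\chi}=1+\frac{Q+(x-1)\varepsilon^2}{6}+O(Q^2),\nonumber\\
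8\pi^2\G&=w^{-3/2}+\left(\frac18-\frac{\nu^2}{2}\right)w^{-1/2}+O(1).
\end{align}
Up to a bounded remainder, $8\pi^2$ times the integrand of (\ref{G0}) is therefore
\begin{equation}\label{model}
\frac{1}{Q^{3/2}}+\frac{1/3-\nu^2}{2Q^{1/2}}+(x-1)\left(\frac{\varepsilon^2}{6Q^{3/2}}-\frac{\varepsilon^4}{8Q^{5/2}}\right).
\end{equation}
We integrate (\ref{model}) explicitly over $|y|<1$. In the remainder, and for $|y|>1$, we may set $\varepsilon=0$ by dominated convergence. This yields
\begin{equation}
8\pi^2G_0=\frac{2}{\varepsilon^2}+\left(\nu^2-\frac13\right)\ln\frac\varepsilon2+\frac{x-1}{6}
-2\,\mathrm{FP}\!\int_0^\infty\frac{dy}{y}\,g'(y)+o(1),
\end{equation}
where FP is the Hadamard finite part at $y=0$ and
\begin{equation}\label{g}
g(y)=\frac{e^{-\nu y}}{\sinh y}=2\sum_{j=0}^\infty e^{-2(q+j)y}.
\end{equation}
The finite part is the constant term at $b=0$ of the Mellin transform
\begin{equation}
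-\int_0^\infty dy\,y^{b-1}g'(y)=2^{2-b}\,\Gamma(b)\,\zeta(b-1,q),
\end{equation}
with $\zeta$ the Hurwitz zeta function. Using $8\zeta(-1,q)=1/3-\nu^2$, we get
\begin{equation}\label{G0exp}
8\pi^2G_0=\frac{2}{\varepsilon^2}+\left(\nu^2-\frac13\right)(\ln\varepsilon+\gamma)+\frac{x-1}{6}+8\zeta'(-1,q)+o(1).
\end{equation}
Here $\gamma$ is Euler's constant, and the prime on $\zeta$ refers to the first argument.

For $G_1$ the singular part of $4\pi G_3$ is $Q^{-1/2}$, and $\mathrm{FP}\int_0^\infty g\,dy=-\ln2-\gamma-\psi(q)$, with $\psi$ the digamma function. Hence
\begin{equation}\label{G1exp}
8\pi^2G_1=-x\left[\ln\varepsilon+\gamma+\psi(q)\right]+o(1).
\end{equation}

In the last term of (\ref{split}) we may set $s=0$, because $K(t)=O(1/t)$ at small $t$ and (\ref{stable}) controls large $t$. It then involves only the function
\begin{equation}
W(E)=4\pi\int_0^\infty dt\,e^{-Et}\,\delta K(t,0).
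\end{equation}
Apart from a term $\eta/E$, this is $4\pi$ times the difference, at coincidence, between the Green's function on the horizon with squared mass $E+\mu^2$ and that on the plane with squared mass $E$. These are Legendre and Bessel functions, whose logarithmic expansions \cite{DLMF} give
\begin{equation}\label{W}
W(E)=\frac{\eta}{E}+
\begin{cases}
\ln(r_h^2E)-\psi(\tfrac12+i\lambda)-\psi(\tfrac12-i\lambda), & k=1,\\[2pt]
-\ln(1+\mu^2/E), & k=0,\\[2pt]
\ln(r_h^2E)-2\psi(\tfrac12+\lambda), & k=-1,
\end{cases}
\qquad \lambda=\sqrt{r_h^2(E+\mu^2)-\frac k4}.
\end{equation}

It remains to subtract Christensen's terms \cite{Christensen}, which define the scheme also used in Ref.~\cite{QFL}. For points at geodesic distance $\ell$ they are
\begin{equation}\label{Gdiv}
8\pi^2G_{\rm div}=\frac{2}{\ell^2}+\left[m^2+\left(\xi-\frac16\right)R\right]\left(\gamma+\ln\frac{m\ell}{2}\right)-\frac{m^2}{2}+\frac{R_\parallel}{6}.
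\end{equation}
The curve at constant $\rho$ that joins the two points has length $\varepsilon$ and curvature $S/C$, so $2/\ell^2=2/\varepsilon^2+(1-x)/6+o(1)$. For $z=2$, and also for $x=1$, Eq.~(\ref{curv}) gives
\begin{equation}
R_\parallel=-4+2x+\frac{R_hx}{2},\qquad m^2+\left(\xi-\frac16\right)R=\nu^2-\frac13+\eta x .
\end{equation}
Inserting (\ref{G0exp}) and (\ref{G1exp}) in (\ref{split}) and subtracting (\ref{Gdiv}), the divergences cancel, as do the finite terms $x/6$ and $R_hx/12$. We arrive at our main result,
\begin{equation}\label{main}
8\pi^2\vp=F+\eta x\left[\psi(q)-\ln\frac m2\right]+\Ser(x),
\end{equation}
where
\begin{align}
F&=8\zeta'(-1,q)-\left(\nu^2-\frac13\right)\ln\frac m2+\frac{m^2}{2}+\frac13,\label{F}\\
\Ser(x)&=2\pi x\sum_{n,j}|e_{nj}|^2\,W(E_{nj})
=2x^{2+\nu}\sum_{n,j}Nc_{nj}(1-x)^{|n|}\left[P_j^{(|n|,\nu)}(2x-1)\right]^2W(E_{nj}).\label{S}
\end{align}
It holds for $z=2$ at all $r\geq r_h$, and for every $z$ at $r=r_h$. No approximation has been made, and no differential equation is left to solve.

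\section{Regularity and summations}

\subsection{Convergence of the series}

By (\ref{stable}), $W$ is continuous for $E\geq(1+\nu)^2$. Since $\delta K(t,0)=O(t)$, it is $O(E^{-2})$ at large $E$. Thus
\begin{equation}
B=\sup_{E\geq(1+\nu)^2}E^2|W(E)|
\end{equation}
is finite. To bound the remaining sum we integrate $sG_1$ over $s$, using both (\ref{split}) and (\ref{G1}):
\begin{equation}
\sum_{n,j}\frac{|e_{nj}|^2}{E_{nj}^2}=\frac{2\pi}{x}\int_0^\infty ds\,s\,G_1=\frac12\int_{-\infty}^\infty dy\int_{|y|}^\infty d\chi\,\chi\,G_3(Z).
\end{equation}
At fixed $y$ we have $\chi\,d\chi\leq\sinh\chi\,d\chi=x\sinh\sigma\,d\sigma$, and $\sigma$ starts at $|y|$. The right-hand side is therefore at most $(x/8\pi)\int dy\int_{|y|}^\infty d\sigma\,e^{-\nu\sigma}=x/(4\pi\nu^2)$. So the series (\ref{S}) converges absolutely, and
\begin{equation}\label{bound}
|\Ser(x)|\leq\frac{B}{2\nu^2}\,\frac{r_h^4}{r^4}
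\end{equation}
throughout the exterior, horizon included. The first two terms of (\ref{main}) are thus the exact $r^0$ and $r^{-2}$ terms at large radius.

For $k=0$ one has $W\geq0$, so these two terms are also a lower bound at every radius. As an example take $z=2$, $k=0$ and $\xi=0$. Then $\mu^2=-1$ and $\nu>2$, which gives $B\leq9/16$. Dropping $\Ser$ changes $\vp$ by less than $10^{-3}r_h^4/r^4$, whatever the mass.

\subsection{Closed forms and checks}

For $z=2$, $k=0$ and $\xi=1/6$, both $\eta$ and $W$ vanish, and
\begin{equation}\label{const}
\vp=\frac{1}{8\pi^2}\left[8\zeta'(-1,q)-m^2\ln\frac m2+\frac{m^2}{2}+\frac13\right],\qquad q=\frac{1+\sqrt{m^2+1/3}}{2}.
\end{equation}
The vacuum polarization depends on neither the radius nor the temperature. No symmetry of the metric forces this, since the Ricci scalar $R=-22+6x$ is not constant.

On the horizon only the modes $n=0$ survive, and for any $z$
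\begin{equation}\label{Shor}
\Ser(1)=2\sum_{j=0}^\infty N\,W(N^2),\qquad N=1+\nu+2j .
\end{equation}
For $k=0$ this can be summed. Write $\kappa^2=-\mu^2=z^2/4-2\xi(z^2-z+1)$ and $q_\pm=q\pm\kappa/2$. At fixed $\nu$ and $m$, the derivative of (\ref{main}) with respect to $\mu^2$ is
\begin{equation}
\psi(q)-\ln\frac m2+2\sum_{j=0}^\infty\left(\frac1N-\frac{N}{N^2-\kappa^2}\right)=\frac{\psi(q_+)+\psi(q_-)}{2}-\ln\frac m2 .
\end{equation}
We integrate this from $\mu=0$, using $\partial_q\zeta'(-1,q)=\ln\Gamma(q)+q-\frac12-\frac12\ln2\pi$. For every dynamical exponent the result is
\begin{align}
8\pi^2\vp_{r_h}={}&4\zeta'(-1,q_+)+4\zeta'(-1,q_-)-2\kappa\left[\ln\Gamma(q_+)-\ln\Gamma(q_-)\right]\nonumber\\
&-\left(\nu^2-\kappa^2-\frac13\right)\ln\frac m2+\frac{m^2}{2}-\kappa^2+\frac13 .\label{hor}
\end{align}

Two checks are available. Both use the large-$\nu$ expansions that follow from the Euler--Maclaurin formula, the second of which is needed in Sec.~\ref{sec:T}:
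\begin{align}
8\zeta'(-1,q)&=\left(\nu^2-\frac13\right)\ln\frac\nu2-\frac{\nu^2}{2}-\frac13-\frac{7}{180\nu^2}+O(\nu^{-4}),\label{z1}\\
16\zeta'(-3,q)&=\left(\frac{\nu^4}{4}-\frac{\nu^2}{2}+\frac{7}{60}\right)\ln\frac\nu2-\frac{\nu^4}{16}-\frac{\nu^2}{6}+\frac{77}{360}+O(\nu^{-2}).\label{z3}
\end{align}
First, for $z=1$, $k=-1$ and $r_h=1$ the geometry is AdS$_4$. There $\mu^2=-1/4$ and $\eta=1/12$, and Eqs.~(\ref{main}) and (\ref{Shor}) give
\begin{equation}
8\pi^2\vp=\left(\nu^2-\frac14\right)\left[\psi\left(\nu+\frac12\right)-\ln m\right]+\frac{m^2-\nu^2}{2}-\frac1{24}.
\end{equation}
Indeed, at fixed $m$ the two expressions change by the same amount under $\nu\to\nu+2$, and their difference vanishes as $\nu\to\infty$. For $\xi=1/6$ and $m\to0$ we recover the known value $-1/48\pi^2$.

Second, let $z=2$ and $m\to\infty$. Then $\psi(q)\approx\ln(\nu/2)+1/(6\nu^2)$, $E^2W\to\eta^2/2+R_h^2/360$, and $\sum|e_{nj}|^2/E_{nj}^2\approx x/(4\pi\nu^2)$. Hence
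\begin{equation}\label{a2}
16\pi^2m^2\vp\to\frac12\left(\xi-\frac16\right)^2R^2-\frac{2}{15}+\frac23\eta x+\frac{R_h^2x^2}{360}.
\end{equation}
On the metric (\ref{metric2}) one finds $\Box x=-4x$ and $R_{abcd}R^{abcd}-R_{ab}R^{ab}+\Box R=-24+R_h^2x^2/2$. So (\ref{a2}) is exactly the DeWitt--Schwinger coefficient $a_2$ \cite{BD}, for all $\xi$, $k$ and $r$.

\subsection{General metric functions}

We now return to the general metric (\ref{metric}), with any $z$ and $k$. We assume that the Euclidean section is smooth at the horizon, that $f-1$ and $u-1$ tend to zero at infinity together with all their derivatives with respect to $\ln r$, and that $\D\geq\Lambda$ for some $\Lambda>0$. The last condition is automatic for $\xi=0$.

Let $H(t,X)$ be the heat kernel of $\D$ at coincident points. The terms (\ref{Gdiv}) are the $t$ integral of the first two terms in the short-time expansion of the heat kernel \cite{BD}, so
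\begin{equation}\label{heat}
\vp=\int_0^\infty dt\left\{H(t,X)-\frac{e^{-m^2t}}{(4\pi t)^2}\left[1+\left(\frac16-\xi\right)Rt\right]\right\}.
\end{equation}
Around a point at radius $r_0$, use the coordinates $\rho=\ln(r/r_0)$, $r_0^z\tau$, and $r_0$ times normal coordinates on $\Sigma_k$. As $r_0\to\infty$ the thermal circle opens up, and on any ball of fixed size the metric converges with all its derivatives to the Lifshitz metric
\begin{equation}
d\rho^2+e^{2z\rho}d\tau^2+e^{2\rho}d{\bf x}^2 .
\end{equation}
In particular, the manifold has bounded geometry. On such manifolds the short-time expansion is uniform in $X$, and at fixed $t$ the dependence of $H(t,X)$ on the metric outside a ball about $X$ tends uniformly to zero as the ball grows \cite{CGT}. The integrand of (\ref{heat}) is therefore uniformly bounded for $t\leq1$, and it converges for each $t$ to its Lifshitz counterpart. For $t\geq1$ the spectral theorem gives $H(t,X)\leq H(1,X)e^{-\Lambda(t-1)}$. By dominated convergence, $\vp$ tends to its value $\Phi_z$ in the Lifshitz vacuum, whatever $f$, $u$, $k$ and the temperature may be.

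On the Lifshitz metric, a Fourier transform in $\tau$ and ${\bf x}$ and a rescaling by $e^{(z+2)\rho/2}$ turn $\D$ into $-\partial_\rho^2+\nu^2+\omega^2e^{-2z\rho}+{\bf p}^2e^{-2\rho}$. We apply the Feynman--Kac formula at $\rho=0$, as is standard for hyperbolic space \cite{MY}, and perform the Gaussian integrals over $\omega$ and ${\bf p}$. This gives
\begin{equation}\label{limit}
\lim_{r\to\infty}\vp=\Phi_z=\int_0^\infty\frac{dt}{(4\pi t)^2}\left\{e^{-\nu^2t}\,\mathbb E\big[A_z^{-1/2}A_1^{-1}\big]-e^{-m^2t}\left[1+\left(\frac16-\xi\right)R_\infty t\right]\right\},
\end{equation}
where $A_c=\int_0^1dv\,e^{-2c\sqrt{2t}\,\beta(v)}$ and the average is over the standard Brownian bridge $\beta$.

Because the limit is the same for all black holes, for $z=2$ we can read it off from (\ref{main}) and (\ref{bound}). Every $z=2$ black hole that satisfies our assumptions has
\begin{equation}\label{limit2}
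\lim_{r\to\infty}\vp=\Phi_2=\frac{F}{8\pi^2},\qquad \nu^2=4+m^2-22\xi .
\end{equation}

This applies to the example of Ref.~\cite{QFL} with $z=2$, $f=1/u=1-(r_h/r)^5$, $\xi=0$ and $m=0.01$. There $q\approx3/2$, and $\zeta'(-1,3/2)=-\frac{13}{24}\ln2-\frac12\zeta'(-1)\approx-0.29274$. Hence $\Phi_2\approx0.2206$. The four curves in Fig.~2 of that paper stop at $r=10$, with values between $0.27$ and $0.30$. For all four black holes, the exact vacuum polarization tends to $0.2206$.

\section{Stress-energy tensor}\label{sec:T}

We finally take $z=2$, $k=0$ and $\xi=1/6$, so that $\nu^2=m^2+1/3$, $G=G_0$ and $\vp=\Phi_2$ everywhere. The classical tensor is
\begin{equation}
T_{ab}=\partial_a\phi\,\partial_b\phi-\frac12g_{ab}\left[(\partial\phi)^2+m^2\phi^2\right]+\frac16\left(R_{ab}-\frac12Rg_{ab}+g_{ab}\Box-\nabla_a\nabla_b\right)\phi^2 .
\end{equation}
We use three standard properties of its DeWitt--Schwinger renormalization \cite{Christensen,BD,AHS}. The renormalized tensor is conserved. It vanishes as $m\to\infty$. The subtracted terms have the form $p_1(m^2)+p_2(m^2)\ln m$, with polynomials $p_1$, $p_2$ whose coefficients are local. We write $\simeq$ for equality up to terms of this form. Two quantities related by $\simeq$ that both vanish as $m\to\infty$ are equal, so it is enough to work up to such terms.

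The nonanalytic part of $\G$ at $Z=1$ comes from $\cosh\nu\sigma/\sinh\sigma$. It is a series in the powers $(Z-1)^{j-3/2}$, with coefficients that are polynomials of degree $j$ in $m^2$. Four derivatives with respect to $m^2$ therefore make $\G$ twice continuously differentiable at $Z=1$. After taking them, we may differentiate (\ref{G0}) under the integral and set $X'=X$. It follows that each renormalized bilinear in $T_{ab}$ is $\simeq$ the finite part of the corresponding integral, and that the field equation may be used up to $\simeq$.

Since $\vp$ is constant, the identity $\frac12\Box\phi^2=(\partial\phi)^2+(m^2+R/6)\phi^2$ gives
\begin{equation}\label{Tsimp}
\langle T_{ab}\rangle\simeq\langle\partial_a\phi\,\partial_b\phi\rangle+\frac16R_{ab}\Phi_2,\qquad \langle T^a{}_a\rangle\simeq-m^2\Phi_2 .
\end{equation}
By (\ref{a2}), $m^2\Phi_2\to-1/120\pi^2$ at large mass. The exact trace is thus
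\begin{equation}\label{trace}
\langle T^a{}_a\rangle=-m^2\Phi_2-\frac{1}{120\pi^2},
\end{equation}
and the constant is the usual anomaly $a_2/16\pi^2$.

For radially separated points, (\ref{Z}) reduces to $Z=\cosh y\cosh(\rho-\rho')$. With $g$ as in (\ref{g}), we obtain
\begin{equation}
8\pi^2\langle(\partial_\rho\phi)^2\rangle\simeq2\,\mathrm{FP}\!\int_0^\infty\frac{dy}{y}\,\cosh y\left(\frac{g'}{\sinh y}\right)'
=-\mathrm{FP}\!\int_0^\infty\frac{dy}{y}\left[g'''+(3-\nu^2)g'\right].
\end{equation}
The second form follows by differentiating $g''+2\coth y\,g'=(\nu^2-1)g$. The Mellin transform evaluates it as $16\zeta'(-3,q)+4(3-\nu^2)\zeta'(-1,q)$, up to a polynomial in $\nu^2$. Since $R^\rho{}_\rho=-6$, Eq.~(\ref{Tsimp}) gives
\begin{equation}
8\pi^2\langle T^\rho{}_\rho\rangle\simeq16\zeta'(-3,q)+4(1-\nu^2)\zeta'(-1,q).
\end{equation}
By (\ref{z1}) and (\ref{z3}), the right-hand side behaves at large mass as
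\begin{equation}
-\left(\frac{m^4}{4}+\frac1{45}\right)\ln\frac m2+\frac{3m^4}{16}-\frac{m^2}{6}+\frac1{90}+o(1).
\end{equation}
Subtracting these terms, we find that the radial pressure is a constant, $\langle T^\rho{}_\rho\rangle=P$, with
\begin{equation}\label{P}
8\pi^2P=16\zeta'(-3,q)+\left(\frac83-4m^2\right)\zeta'(-1,q)+\left(\frac{m^4}{4}+\frac1{45}\right)\ln\frac m2-\frac{3m^4}{16}+\frac{m^2}{6}-\frac1{90}.
\end{equation}

By symmetry the tensor is diagonal, and its two components $\langle T^i{}_i\rangle$ (no sum) along the plane are equal. For constant $P$, conservation reads
\begin{equation}
(2-x)\left(P-\langle T^\tau{}_\tau\rangle\right)+2(1-x)\left(P-\langle T^i{}_i\rangle\right)=0 .
\end{equation}
Together with (\ref{trace}), this fixes the remaining components:
\begin{equation}\label{T}
\langle T^\rho{}_\rho\rangle=P,\qquad
\langle T^\tau{}_\tau\rangle=P+\left(1-\frac{r_h^2}{r^2}\right)\Pi,\qquad
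\langle T^i{}_i\rangle=P-\left(1-\frac{r_h^2}{2r^2}\right)\Pi,
\end{equation}
where $\Pi=4P-\langle T^a{}_a\rangle$ is given by
\begin{equation}\label{Pi}
8\pi^2\Pi=64\zeta'(-3,q)+\left(\frac{32}{3}-8m^2\right)\zeta'(-1,q)+\frac{4}{45}\ln\frac m2-\frac{m^4}{4}+m^2+\frac1{45}.
\end{equation}
The mixed components are unchanged in Lorentzian signature, where the energy density is $-\langle T^\tau{}_\tau\rangle$.

The time and radial components coincide at $r=r_h$, as regularity requires, although this was not imposed. As a further check, one can differentiate (\ref{G0}) with respect to $\theta$ and use $(Z^2-1)\G_{ZZ}+5Z\G_Z=(\nu^2-4)\G$. With $R^\tau{}_\tau=-8+2x$, this gives $\langle T^\tau{}_\tau\rangle\simeq P+(1-x)(4P+m^2\Phi_2)$ without using conservation, in agreement with (\ref{T}).

\section{Conclusions}

We have evaluated exactly the vacuum polarization of a massive, non-minimally coupled scalar field on a family of $z=2$ Lifshitz black holes, with spherical, planar and hyperbolic horizons. An imaginary shift of Euclidean time reduces the divergent part of the mode sum to one integral over a hyperbolic-space propagator, and the finite part of that integral is a derivative of the Hurwitz zeta function. What is left is the explicit series (\ref{S}), which obeys the bound (\ref{bound}). For the planar black hole and conformal coupling, the vacuum polarization is constant and the stress-energy tensor is linear in $r_h^2/r^2$. The latter provides an exact source for the backreaction problem at any mass.

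The full radial profile relies on $z=2$ and on the metric function (\ref{family}). For the same function and other exponents we have obtained the horizon value. For general metric functions we have obtained the limit at infinity, in closed form for $z=2$ and as a Brownian average otherwise. At intermediate radii those cases still call for numerical methods such as that of Ref.~\cite{QFL}, which can now be tested against exact results with $z\neq1$.

\begin{thebibliography}{99}
\bibitem{KLM} S.~Kachru, X.~Liu and M.~Mulligan, Phys. Rev. D {\bf 78}, 106005 (2008).
\bibitem{BM} K.~Balasubramanian and J.~McGreevy, Phys. Rev. D {\bf 80}, 104039 (2009), arXiv:0909.0263.
\bibitem{Mann} R.~B.~Mann, JHEP {\bf 06} (2009) 075.
\bibitem{Giacomini} A.~Giacomini, G.~Giribet, M.~Leston, J.~Oliva and S.~Ray, Phys. Rev. D {\bf 85}, 124001 (2012).
\bibitem{CDS} L.~de Souza Campos, C.~Dappiaggi and D.~Sina, arXiv:2103.15391.
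\bibitem{Christensen} S.~M.~Christensen, Phys. Rev. D {\bf 14}, 2490 (1976).
\bibitem{Candelas} P.~Candelas, Phys. Rev. D {\bf 21}, 2185 (1980).
\bibitem{CH} P.~Candelas and K.~W.~Howard, Phys. Rev. D {\bf 29}, 1618 (1984).
\bibitem{Anderson} P.~R.~Anderson, Phys. Rev. D {\bf 41}, 1152 (1990).
\bibitem{FT} A.~Flachi and T.~Tanaka, Phys. Rev. D {\bf 78}, 064011 (2008).
\bibitem{QFL} G.~M.~Quinta, A.~Flachi and J.~P.~S.~Lemos, {\it Vacuum polarization in asymptotically Lifshitz black holes}, arXiv:1604.00495.
\bibitem{LO} A.~Levi and A.~Ori, Phys. Rev. D {\bf 91}, 104028 (2015).
\bibitem{TB} P.~Taylor and C.~Breen, Phys. Rev. D {\bf 94}, 125024 (2016).
\bibitem{BT} C.~Breen and P.~Taylor, arXiv:1809.07781.
\bibitem{MTW} T.~Morley, P.~Taylor and E.~Winstanley, arXiv:1808.04386; arXiv:2010.01562.
\bibitem{Flachi26} A.~Flachi, arXiv:2608.17670.
\bibitem{XC} Y.~Xu and S.~Chu, arXiv:2605.18790.
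\bibitem{CS} M.~Cveti\v{c} and A.~Satz, {\it Vacuum polarization throughout general subtracted black hole spacetimes}, arXiv:1612.06766.
\bibitem{FSZ} V.~Frolov, P.~Sutton and A.~Zelnikov, Phys. Rev. D {\bf 61}, 024021 (2000).
\bibitem{BB} F.~Baudoin and M.~Bonnefont, Math. Z. {\bf 263}, 647 (2009), arXiv:0802.3320.
\bibitem{DLMF} F.~W.~J.~Olver {\it et al.} (eds.), {\it NIST Handbook of Mathematical Functions} (Cambridge University Press, 2010), Chaps.~10 and 14.
\bibitem{BD} N.~D.~Birrell and P.~C.~W.~Davies, {\it Quantum Fields in Curved Space} (Cambridge University Press, 1982), Sec.~3.6 and Chap.~6.
\bibitem{CGT} J.~Cheeger, M.~Gromov and M.~Taylor, J. Diff. Geom. {\bf 17}, 15 (1982).
\bibitem{MY} H.~Matsumoto and M.~Yor, Probab. Surveys {\bf 2}, 348 (2005).
\bibitem{AHS} P.~R.~Anderson, W.~A.~Hiscock and D.~A.~Samuel, Phys. Rev. D {\bf 51}, 4337 (1995).
\end{thebibliography}

\end{document}
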